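# Hebbian imprinting without crosstalk in oscillatory neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We reconsider the excitatory–inhibitory network of Scarpetta, Li and Hertz, in which a spike-timing-dependent Hebbian rule turns oscillatory patterns into resonances. Their theory requires nearly orthogonal patterns, whose number $P$ is negligible beside the number $N$ of oscillators. We remove both restrictions while keeping the network and the form of the learning rule. If plasticity between excitatory cells is strong and dominated by depression, and the excitatory-to-inhibitory kernel is suitably matched to it, the dynamics inverts the overlap matrix of the patterns. Up to $N/2$ linearly independent amplitude-and-phase patterns, however correlated, can then be imprinted in one presentation each. They are recalled in the inhibitory cells with arbitrarily small error and arbitrarily narrow tuning. For random patterns at any load $P/N<1/2$, kernels independent of $N$ suffice, and they can also make the excitatory output arbitrarily selective. We prove that no rule whose resonances are insensitive to the overall learning rate can exceed $N/2$. With sigmoidal units, up to $N/2$ phase patterns become stable limit cycles of small amplitude, and the network selects the one most strongly represented in the cue.

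## 1 Introduction

Populations of neurons in the hippocampus and olfactory cortex oscillate, and both the amplitudes and the relative phases of their activity can carry information. Synapses are sensitive to these phases, because the sign and size of a synaptic change depend on the interval between pre- and postsynaptic spikes [1, 2]. Scarpetta, Li and Hertz [3], referred to below as SLH, showed that such plasticity can make a network of excitatory–inhibitory (E-I) oscillators resonate to patterns it has experienced. Their rule is *local*, since a synapse uses only the activities of its own two cells. It is also *one-shot*, since every pattern contributes a single additive term. Their analysis neglects the overlaps between patterns, and so applies to random patterns with $P\ll N$.

Later work has shown how costly these overlaps are. Yoshioka, Scarpetta and Marinaro analyzed retrieval in a related network for finite $P$ [4], and simulations of it gave a capacity near $0.02N$ [5]. The mean-field value for Hebbian phase oscillators is about $0.038N$ [6]. Sparse patterns do better [7]. Aguilera and De Martino have recently given a mean-field theory for extensively many dynamical attractors, in which capacity depends on how the eigenphases of the stored dynamics are distributed [8]. All of these results concern random patterns. Exponentially many memories are available in specially wired oscillator networks [9], but the phase configurations there are dictated by the wiring.

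Correlated patterns call for the pseudo-inverse rule [10, 11], which is either nonlocal or learned by repeated error correction [12]. Both versions have recently been studied for complex patterns [13]. The closest precedent for our results is Baird's projection algorithm [14], which stores $N/2$ periodic attractors in $N$ units. It uses higher-order synapses, and it reduces to an outer-product rule for orthonormal patterns.

This leaves three questions. (1) Can the local, one-shot rule of SLH store extensively many correlated patterns without crosstalk? (2) How many can it store? (3) Can the nonlinear network hold each of them as a separate attractor?

Our answers rest on the fact that the E-I network has *two* Hebbian matrices. When the first provides strong negative feedback, the dynamics depends on their quotient, and this quotient is a pseudo-inverse coupling. Related uses of feedback appear in the novelty filter of Kohonen and Oja [15] and in the tightly balanced networks of Boerlin, Machens and Denève [16], and we borrow from the latter the separation into fast and slow interactions. An associative memory built in that framework still needed pseudo-inverse or optimized weights [17]. To our knowledge, the guarantees below have not been obtained before for a one-shot local rule.

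Section 2 recalls the model. Section 3 specifies the kernels, solves the linear response and proves the capacity bound. Section 4 treats nonlinear retrieval, and Section 5 the signs of the synapses. The last section discusses the implications and limitations. All results are analytical.

## 2 The model

There are $N$ E-I pairs, with excitatory potentials $\mathbf u$ and inhibitory potentials $\mathbf v$ measured from the resting point. As in [3],

$$
\dot{\mathbf u}=-\alpha\mathbf u-\beta g_v(\mathbf v)+\mathsf J\,g_u(\mathbf u)+\mathbf I, \tag{1}
$$

$$
\dot{\mathbf v}=-\alpha\mathbf v+(\gamma+\mathsf W)\,g_u(\mathbf u). \tag{2}
$$

The constants $\alpha,\beta,\gamma$ are positive, and the activation functions act on each component. The matrices $\mathsf J$ and $\mathsf W$ are learned. We retain their diagonal elements and, until Section 5, allow either sign. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

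### 2.1 Linearization

Both activation functions have unit slope at rest. For small signals proportional to $e^{st}$, the amplitudes obey $\mathsf Q(s)\mathbf u=(s+\alpha)\mathbf I$ and $(s+\alpha)\mathbf v=(\gamma+\mathsf W)\mathbf u$, where

$$
\mathsf Q(s)=q(s)-(s+\alpha)\mathsf J+\beta\mathsf W,\qquad q(s)=(s+\alpha)^2+\beta\gamma. \tag{3}
$$

The eigenvalues of the network are the zeros of $\det\mathsf Q$. An uncoupled pair has eigenvalues $-\alpha\pm i\sqrt{\beta\gamma}$ and susceptibility $\chi_0(\omega)=(\alpha-i\omega)/q(-i\omega)$.

### 2.2 Nonlinearity

We take $g_u$ and $g_v$ to be smooth and odd. In Section 4 we also assume that the inhibitory units saturate in the usual way:

$$
g_v(x)=x-bx^3+O(x^5),\qquad b>0.
$$

This is class I in the terminology of SLH. The excitatory units may belong to either of their classes.

## 3 Learning and linear response

### 3.1 Learning mode

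During learning the long-range connections are silent, and the network is driven by one pattern $\boldsymbol\xi^\mu e^{-i\omega_\mu t}+\text{c.c.}$ at a time, with $\omega_\mu>0$. Each synapse accumulates the product of its pre- and postsynaptic activities, weighted by a kernel $A_J(\tau)$ or $A_W(\tau)$, where $\tau=t_{\rm post}-t_{\rm pre}$. The resulting weights [3] are

$$
J_{ij}=\frac2N\sum_\mu\operatorname{Re}\big[\tilde A_J(\omega_\mu)\xi_i^\mu\xi_j^{\mu*}\big],\qquad
W_{ij}=\frac{2\gamma}N\sum_\mu\operatorname{Re}\Big[\frac{\tilde A_W(\omega_\mu)}{\alpha-i\omega_\mu}\xi_i^\mu\xi_j^{\mu*}\Big], \tag{4}
$$

with $\tilde A(\omega)=|\chi_0(\omega)|^2\int A(\tau)e^{-i\omega\tau}d\tau$.

SLH adjust the kernels so that the learned coupling almost cancels $q(-i\omega_\mu)$. Overlaps spoil this cancellation. For example, take real Gaussian patterns at one frequency and load $\kappa=P/N$. An eigenvector of $N^{-1}\sum_\mu\boldsymbol\xi^\mu\boldsymbol\xi^{\mu T}$ with eigenvalue $\lambda$ has damping $2(\alpha-\lambda\operatorname{Re}\tilde A_J)$. A sharp resonance needs $\operatorname{Re}\tilde A_J\approx\alpha$, but $\lambda$ reaches $(1+\sqrt\kappa)^2$, so the network is unstable.

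We choose instead

$$
\tilde A_J(\omega_\mu)=-La_\mu,\qquad
\beta\gamma\,\tilde A_W(\omega_\mu)=(\alpha-i\omega_\mu)(\alpha+s_\mu)\,\tilde A_J(\omega_\mu). \tag{5}
$$

Here $\operatorname{Re}a_\mu>0$, the number $L>0$ sets the learning strength, and $s_\mu$ is the eigenvalue we wish to give pattern $\mu$.

Our only general assumption on the patterns is that their real and imaginary parts form $2P$ linearly independent vectors. This holds for generic complex patterns whenever $2P\le N$. Define

$$
\mathsf X=N^{-1/2}(\boldsymbol\xi^1,\dots,\boldsymbol\xi^P,\boldsymbol\xi^{1*},\dots,\boldsymbol\xi^{P*}),\qquad
\mathsf C=\mathsf X^\dagger\mathsf X,\qquad \mathsf Z=\mathsf X\mathsf C^{-1}.
$$

The overlap matrix $\mathsf C$ has eigenvalues in an interval $[c_-,c_+]$ with $c_->0$. We have $\mathsf Z^\dagger\mathsf X=1$, and $\Pi=\mathsf X\mathsf Z^\dagger$ is the orthogonal projector onto the pattern subspace. Put $\Pi_\perp=1-\Pi$. The $\mu$th column of $\sqrt N\,\mathsf Z$ is the dual pattern $\boldsymbol\zeta^\mu$, which satisfies $\boldsymbol\zeta^{\mu\dagger}\boldsymbol\xi^\nu=N\delta_{\mu\nu}$ and $\boldsymbol\zeta^{\mu\dagger}\boldsymbol\xi^{\nu*}=0$.

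Let $\mathsf A$ and $\Lambda$ be the diagonal matrices listing the $a_\mu$ and the $s_\mu$, each followed by their conjugates. Equations (4) and (5) become

$$
\mathsf J=-L\,\mathsf X\mathsf A\mathsf X^\dagger,\qquad
\beta\mathsf W=-L\,\mathsf X(\alpha+\Lambda)\mathsf A\mathsf X^\dagger. \tag{6}
$$

It follows that

$$
\mathsf W=\mathsf H\mathsf J,\qquad \beta\mathsf H=\mathsf X(\alpha+\Lambda)\mathsf C^{-1}\mathsf X^\dagger. \tag{7}
$$

The real matrix $\mathsf H$ has the pseudo-inverse form. No synapse stores it, but we shall see that it governs recall.

### 3.2 Recall mode

From (3) and (6), $\mathsf Q(s)=q(s)+L\mathsf X(s-\Lambda)\mathsf A\mathsf X^\dagger$. On the complement of the pattern subspace this is just $q(s)$. Within the subspace, $\mathsf Q\mathsf Z=\mathsf X\mathsf D$, where

$$
\mathsf D(s)=q(s)\mathsf C^{-1}+L(s-\Lambda)\mathsf A=\big[s-\Lambda+q(s)\mathsf E\big]L\mathsf A,\qquad
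\mathsf E=\mathsf C^{-1}(L\mathsf A)^{-1}. \tag{8}
$$

The network is therefore stable if $\mathsf D(s)$ is invertible for $\operatorname{Re}s\ge0$. Its exact response is

$$
\mathbf u=(s+\alpha)\big[q^{-1}\Pi_\perp+\mathsf Z\mathsf D^{-1}\mathsf Z^\dagger\big]\mathbf I, \tag{9}
$$

$$
\mathbf v=\frac\gamma q\,\Pi_\perp\mathbf I-\frac1\beta\,\mathsf X(\alpha+\Lambda-\beta\gamma\mathsf E)\big[s-\Lambda+q\mathsf E\big]^{-1}\mathsf Z^\dagger\mathbf I. \tag{10}
$$

Crosstalk in (10) is carried entirely by $\mathsf E$, which is of order $1/L$.

We first make sure that strong coupling creates no fast instability. Set

$$
a_-=\min_\mu\operatorname{Re}a_\mu,\qquad a_+=\max_\mu|a_\mu|,\qquad s_*=\max_\mu|s_\mu|,\qquad R=s_*a_+/a_-.
$$

For nonzero $s$ with $\operatorname{Re}s\ge0$, the quantity $q(s)/s=s+2\alpha+(\alpha^2+\beta\gamma)/s$ has real part at least $2\alpha$. If also $|s|\ge R$, every $\mathbf y\ne0$ satisfies

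$$
\operatorname{Re}\frac{\mathbf y^\dagger\mathsf D(s)\mathbf y}{s}\ \ge\ 2\alpha\,\mathbf y^\dagger\mathsf C^{-1}\mathbf y+L\Big(a_--\frac{a_+s_*}{|s|}\Big)|\mathbf y|^2>0. \tag{11}
$$

Whatever the value of $L$, only the half-disk $\operatorname{Re}s\ge0$, $|s|\le R$ remains to be examined.

Now take $s_\mu=-\Gamma-i\omega_\mu$, where $\Gamma>0$ is the desired linewidth, and define

$$
\varepsilon=\frac{(R+\alpha)^2+\beta\gamma}{\Gamma a_-c_-L}.
$$

In the half-disk, $\mathsf G=(s-\Lambda)^{-1}$ has norm at most $1/\Gamma$. Since $\|\mathsf E\|\le1/(La_-c_-)$, we get $\|q\mathsf G\mathsf E\|\le\varepsilon$ and $\beta\gamma\|\mathsf E\|\le\Gamma\varepsilon$. For $\varepsilon\le1/2$ the bracket in (8) is thus invertible. Its inverse is $(1+q\mathsf G\mathsf E)^{-1}\mathsf G$, and the first factor is within $2\varepsilon$ of the identity.

Setting $\mathsf E=0$ in the second term of (10) gives the crosstalk-free response

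$$
\mathbf v_0=-\beta^{-1}\mathsf X(\alpha+\Lambda)\mathsf G\mathsf Z^\dagger\mathbf I .
$$

By the preceding estimates, the error in doing so is at most $2\varepsilon\beta^{-1}\sqrt{c_+}\,(\alpha+s_*+\Gamma)\,|\mathsf G\mathsf Z^\dagger\mathbf I|$. On the other hand, $|\mathbf v_0|\ge\beta^{-1}\sqrt{c_-}\,\omega_{\min}|\mathsf G\mathsf Z^\dagger\mathbf I|$, where $\omega_{\min}=\min_\mu\omega_\mu$. Using $\Gamma\le s_*$, we have proved the following.

**Result 1.** *Let $2P\le N$ and $\varepsilon\le1/2$. The imprinting frequencies may be equal or different. The resting state is exponentially stable, and for every input at a frequency $|\omega|\le R$,*

$$
\Big|\mathbf v-\frac{\gamma\,\Pi_\perp\mathbf I}{q(-i\omega)}-\mathbf v_0\Big|\ \le\ 2\varepsilon\sqrt{\frac{c_+}{c_-}}\;\frac{\alpha+2s_*}{\omega_{\min}}\;|\mathbf v_0|. \tag{12}
$$

*For the input $\boldsymbol\xi^\mu e^{-i\omega t}$ we have $\Pi_\perp\mathbf I=0$ and*

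$$
\mathbf v_0=-\frac{\alpha+s_\mu}{\beta\,[\Gamma-i(\omega-\omega_\mu)]}\,\boldsymbol\xi^\mu .
$$

Each pattern thus has its own Lorentzian resonance, with no admixture of the others. Patterns imprinted at a common frequency have a common gain, so the network also interpolates faithfully between correlated prototypes. As $L\to\infty$, the determinant of the bracket in (8) tends to $\det(s-\Lambda)$ locally uniformly. By Hurwitz's theorem, $2P$ eigenvalues of the network converge to the $s_\mu$ and their conjugates.

The size of the network enters (12) only through $c_\pm$. To evaluate these for random patterns we use a standard bound [18]: with probability at least $1-2e^{-t^2/2}$, all singular values of an $n\times m$ matrix of independent standard real Gaussians, $n\ge m$, lie in

$$
\big[\sqrt n-\sqrt m-t,\ \sqrt n+\sqrt m+t\big]. \tag{13}
$$

For independent standard complex Gaussian $\xi_i^\mu$, the matrix $\sqrt N\,\mathsf X$ equals such an $N\times2P$ matrix $\mathsf U$ times a unitary matrix that mixes the two columns of each pattern. Hence, with probability tending to one, we may take $c_\pm=(1\pm\sqrt{2\kappa})^2+o(1)$. At every load $\kappa<1/2$, with frequencies in a fixed band, a learning strength independent of $N$ achieves any prescribed linewidth and accuracy.

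#### 3.2.1 Examples of kernels

The condition $\operatorname{Re}a_\mu>0$ says that $\int A_J(\tau)\cos\omega_\mu\tau\,d\tau<0$. For a narrow window, this means that depression outweighs potentiation. The odd part of $A_J$ is unrestricted, so an asymmetric window with excess depression, of the kind reported in [19], is admissible.

For smooth, rapidly decaying kernels, $-\partial_\tau$ corresponds to the factor $-i\omega$. The second condition in (5) then holds at all frequencies at once if

$$
\beta\gamma A_W=(\alpha-\partial_\tau)(\alpha-\Gamma-\partial_\tau)A_J. \tag{14}
$$

A simple example is $A_J\propto-e^{-\tau^2/2\tau_0^2}$. Its partner $A_W$ has one potentiating lobe between two depressing ones. This single pair of kernels serves for any patterns and frequencies, provided its amplitude is large enough.

#### 3.2.2 Pattern selectivity of the excitatory cells

SLH take their output from $\mathbf u$, whereas Result 1 finds the exact pattern in $\mathbf v$. No choice of kernels can put exact normal modes in $\mathbf u$ when the patterns overlap. To see this, note that (4) always gives $\mathsf Q=q-\mathsf X\operatorname{diag}(\pi_k(s))\mathsf X^\dagger$ with $\pi_k$ affine in $s$. If $\mathbf u=\boldsymbol\xi^1$ is a mode with nonreal eigenvalue $s$, then $\pi_k(s)C_{k1}=0$ for all $k\ne1$. If $\boldsymbol\xi^1$ overlaps both $\boldsymbol\xi^2$ and $\boldsymbol\xi^{2*}$, then $\pi_2$ vanishes at both $s$ and $s^*$. It is therefore identically zero, and pattern 2 has not been imprinted.

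The excitatory cells can nevertheless be made as selective as we please. Take Gaussian patterns with $P/N\to\kappa\in(0,1/2)$, and divide them as evenly as possible among $K$ distinct frequencies in a fixed band. Fix $\Delta>0$, put $d=1/(1-2\kappa)$, and choose

$$
a_\mu=1,\qquad s_\mu=-i\omega_\mu+\frac{d\,q(-i\omega_\mu)-\Delta}{L}. \tag{15}
$$

Real kernels with these values exist, because the functions $\cos\omega_k\tau$ and $\sin\omega_k\tau$ are linearly independent on any interval. Writing $\Lambda_0$ for the diagonal matrix of the $\mp i\omega_\mu$, we have

$$
\mathsf D(s)=L(s-\Lambda_0)+\Delta+q(s)\mathsf C^{-1}-d\,q(\Lambda_0).
$$

We need the diagonal blocks of $\mathsf C^{-1}$. Consider a frequency class with $p$ patterns, and let $\mathsf U_k$ contain its $2p$ real columns. The corresponding block of $N(\mathsf U^T\mathsf U)^{-1}$ is $N(\mathsf U_k^T\mathsf R\mathsf U_k)^{-1}$, where $\mathsf R$ projects onto the complement of the remaining columns. This projector is independent of $\mathsf U_k$ and has rank $N-2P+2p$. We can therefore apply (13) with $n=N-2P+2p$ and $m=2p$. It shows that the block is $d+O(K^{-1/2})$ in operator norm, for all $K$ classes, with probability tending to one. Each block $\mathsf B$ of $\mathsf C^{-1}$ that belongs to one value of $\Lambda_0$ is a compression of such a block, so it obeys the same estimate.

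For $s$ in the half-disk, let $\lambda$ be the nearest of the $2K$ values of $\Lambda_0$. The other values are at least half the minimum spacing away from $s$. The part of $\mathsf D$ belonging to them therefore has an inverse of norm $O_K(1/L)$, where the subscript allows the constant to depend on $K$. The off-diagonal blocks are bounded. The Schur complement on the block of $\lambda$ is then

$$
\Sigma=L(s-\lambda)+\Delta+q(\lambda)(\mathsf B-d)+[q(s)-q(\lambda)]\mathsf B+O_K(1/L).
$$

Because $\operatorname{Re}(s-\lambda)\ge0$, we have $|L(s-\lambda)+\Delta|\ge\max(\Delta,L|s-\lambda|)$. It follows that

$$
\Sigma=[L(s-\lambda)+\Delta]\,\big[1+O(K^{-1/2})+O_K(1/L)\big]. \tag{16}
$$

Choose first $K$ and then $L$ large. Then $\Sigma$ is invertible, which together with (11) gives stability. At $s=\lambda$, block inversion shows that $\mathsf D^{-1}$ is $1/\Delta$ times the projector onto this block, up to an error $O(K^{-1/2})+O_K(1/L)$. We insert this in (9), using $\|\mathsf Z\|^2\le1/c_-$, and denote by $\mathsf Z_k$ the columns of $\mathsf Z$ belonging to $-i\omega_k$.

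**Result 2.** *For any $\kappa\in(0,1/2)$, $\Delta>0$ and $\delta>0$, there are $K$ and $L$, independent of $N$, for which the following holds with probability tending to one. The network is stable, and at each imprinting frequency its excitatory response $\mathbf u=\mathsf T_k\mathbf I$ satisfies*

$$
\Big\|\mathsf T_k-\chi_0(\omega_k)\Pi_\perp-\frac{\alpha-i\omega_k}{\Delta}\,\mathsf Z_k\mathsf Z_k^\dagger\Big\|\le\delta. \tag{17}
$$

Up to errors that can be made arbitrarily small, this has three consequences.

- A stored pattern presented at its own frequency evokes $(\alpha-i\omega_k)\boldsymbol\zeta^\mu/\Delta$. Since $|\boldsymbol\zeta^\mu|^2=N(\mathsf C^{-1})_{\mu\mu}$, the gain relative to $|\chi_0|$ is $|q(-i\omega_k)|\sqrt d/\Delta$. The normalized overlap with the stored pattern is $\sqrt{1-2\kappa}$.
- A stored pattern from another frequency class evokes no response.
- A fresh random pattern has root-mean-square gain at most $|\chi_0|$. The resonant term contributes only $O(N/K)$ to its mean squared response, because $\mathsf Z_k\mathsf Z_k^\dagger$ has bounded norm and rank about $P/K$.

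Several frequencies are indispensable here. At a single frequency, any response matrix obeys $P^{-1}\sum_\mu|\mathsf T\boldsymbol\xi^\mu|^2\le(Nc_+/P)\operatorname{tr}\mathsf T^\dagger\mathsf T$. The trace is the mean squared response to a fresh pattern, so selectivity would be bounded at any fixed load.

#### 3.2.3 The limit on capacity

The network has $2N$ eigenvalues, so one might hope to store $N$ patterns. However, multiplying all the teaching signals by $\sqrt t$ multiplies both matrices in (4) by $t$. Kernels that place the resonances correctly for an open set of pattern collections must therefore do so for a whole interval of gains $t$. We now show that this requirement alone limits the capacity.

Let $\mathsf J_n,\mathsf W_n$ be any sequence of couplings, Hebbian or not. With gain $t$, the characteristic polynomial is

$$
\det\big[q(s)-t\{(s+\alpha)\mathsf J_n-\beta\mathsf W_n\}\big]=\sum_{k=0}^N t^k\,q(s)^{N-k}e_{n,k}(s), \tag{18}
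$$

where $e_{n,0}=1$ and $\deg e_{n,k}\le k$. Suppose that, for each of $N+1$ distinct gains, $2P$ of its roots converge to the roots of a fixed monic polynomial $\Phi$ of degree $2P$. Suppose also that $\Phi$ has no root in common with $q$.

Divide (18) by the largest modulus among the coefficients of all the $e_{n,k}$. Along a subsequence, the normalized polynomials converge to limits $e_k$, not all zero. The remainder on division by a monic polynomial depends continuously on both polynomials. Hence $\Phi$ divides $\sum_kt^kq^{N-k}e_k$ for each of the $N+1$ gains. Inverting a Vandermonde matrix shows that $\Phi$ divides every $q^{N-k}e_k$, and so every $e_k$.

A nonzero $e_k$ must then have $2P\le\deg e_k\le N$. Moreover $e_0=0$, which is impossible if the couplings stay bounded.

**Result 3.** *Suppose a sequence of networks realizes $P\ge1$ prescribed conjugate pairs of eigenvalues, different from those of an uncoupled pair, with error tending to zero for each of $N+1$ distinct overall gains. Then $P\le N/2$, and the couplings are unbounded.*

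The kernels (5) attain $P=\lfloor N/2\rfloor$ for every positive gain. In this sense $\lfloor N/2\rfloor$ is the exact capacity of the rule (4), and strong coupling is necessary for exact placement of the resonances.

## 4 Nonlinear analysis

We now set $\mathbf I=0$ and make the resonances slightly unstable by choosing $s_\mu=\sigma-i\omega_\mu$ with $\sigma>0$. This amounts to $\Gamma=-\sigma$ in (14). We consider phase patterns, $|\xi_i^\mu|=1$, which may still be arbitrarily correlated. We assume that no relation $\omega_\mu=\pm\omega_i\pm\omega_j\pm\omega_k$ holds, apart from the identities $\omega_\mu=\omega_\mu+\omega_\nu-\omega_\nu$. This is true for almost all frequencies, and it implies that they are distinct. As in Baird's work [14], the memories will come from a multiple Hopf bifurcation.

The small parameter is

$$
\delta=\sigma+\frac1{\sigma L}.
$$

We measure potentials in units of $\sqrt\sigma$ and work in a fixed bounded region. Each activation function is then the identity, plus $\sigma$ times a cubic term, plus $O(\sigma^2)$. Below, $O(\sigma^n)$ means $\sigma^n$ times a function that is bounded together with its first derivatives. Similarly, $O(\boldsymbol\eta)$ means such a bounded matrix applied to the vector $\boldsymbol\eta$. Constants may depend on $N$, the patterns and the frequencies, but not on $\sigma$ or $L$.

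### 4.1 Fast and slow variables

Because $\mathsf W=\mathsf H\mathsf J$, the large terms cancel exactly in the equation for $\mathbf m=\mathbf v-\mathsf H\mathbf u$:

$$
\dot{\mathbf m}=-\alpha\mathbf m+\gamma g_u(\mathbf u)+\beta\mathsf H\,g_v(\mathbf m+\mathsf H\mathbf u). \tag{19}
$$

We use the coordinates

$$
c_\mu=\boldsymbol\zeta^{\mu\dagger}\mathbf m/N,\qquad
\mathbf w=(\Pi_\perp\mathbf u,\ \Pi_\perp\mathbf m),\qquad
\boldsymbol\eta=\Pi g_u(\mathbf u).
$$

They are valid for small $\sigma$, since $\mathbf u=\Pi_\perp\mathbf u+\boldsymbol\eta+O(\sigma)$. At $\boldsymbol\eta=0$, the component $\Pi\mathbf u$ is $\sigma$ times a cubic form in $\Pi_\perp\mathbf u$, plus $O(\sigma^2)$. Using $\mathsf Jg_u(\mathbf u)=\mathsf J\boldsymbol\eta$, Eqs. (1) and (19) give

$$
\begin{aligned}
\dot c_\mu&=s_\mu c_\mu+\sigma F_\mu(c,c^*,\mathbf w)+O(\sigma^2)+O(\boldsymbol\eta),\\
\dot{\mathbf w}&=\mathsf B_0\mathbf w+O(\sigma),\\
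\dot{\boldsymbol\eta}&=L\,[\mathsf J_1+O(\sigma)]\,\boldsymbol\eta+O(1).
\end{aligned} \tag{20}
$$

Here $\mathsf J_1=\mathsf J/L$ satisfies $\boldsymbol\eta^T\mathsf J_1\boldsymbol\eta\le-k|\boldsymbol\eta|^2$ on the pattern subspace, with $k=a_-c_-$. The matrix $\mathsf B_0$ describes uncoupled pairs. It contracts at rate $\alpha$ in the norm $|\mathbf w|^2=\gamma|\Pi_\perp\mathbf u|^2+\beta|\Pi_\perp\mathbf m|^2$, which we adopt for $\mathbf w$. Finally, $F_\mu$ is a cubic form whose part independent of $\mathbf w$ is

$$
-\,\frac{b(\alpha-i\omega_\mu)}{N}\sum_i\zeta_i^{\mu*}\Big(\sum_\nu c_\nu\xi_i^\nu+\text{c.c.}\Big)^3 .
$$

Diagonalize $\mathsf B_0$. Under the linear flow at $\sigma=0$, every cubic monomial varies as $e^{\lambda t}$ for some $\lambda$. If $\lambda\ne-i\omega_\mu$, we remove the monomial from $F_\mu$ by adding to $c_\mu$ a multiple of it proportional to $\sigma/(\lambda+i\omega_\mu)$. This near-identity change preserves the form of the remainders in (20).

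Monomials containing $\mathbf w$ have $\operatorname{Re}\lambda<0$, so they all disappear. By the assumption on the frequencies, only the terms $c_\mu|c_\nu|^2$ survive. In the cube their coefficients are $6|\xi_i^\nu|^2\xi_i^\mu$ for $\nu\ne\mu$ and $3|\xi_i^\mu|^2\xi_i^\mu$ for $\nu=\mu$. Now $|\xi_i^\nu|=1$ and $\boldsymbol\zeta^{\mu\dagger}\boldsymbol\xi^\mu=N$, so the patterns drop out. Let $z_\mu$ be $\sqrt{3\alpha b}$ times the transformed $c_\mu$, and put $n_\mu=|z_\mu|^2$ and $n=\sum_\nu n_\nu$. Then

$$
\dot z_\mu=-i\omega_\mu z_\mu+\sigma z_\mu\Big[1-\Big(1-\frac{i\omega_\mu}\alpha\Big)(2n-n_\mu)\Big]+O(\sigma^2)+O(\boldsymbol\eta). \tag{21}
$$

### 4.2 Competition between patterns

Without its remainders, (21) gives

$$
\dot n_\mu=2\sigma n_\mu(1+n_\mu-2n). \tag{22}
$$

Here $\dot n$ lies between $2\sigma n(1-2n)$ and $2\sigma n(1-n)$, so $n$ stays bounded above and away from zero. The ratios $r_\nu=n_\nu/n_\mu$ obey $\dot r_\nu=-2\sigma n_\mu r_\nu(1-r_\nu)$. If $n_\mu$ is strictly the largest at the start, it remains so, and $n_\mu\ge n/P$. All the other ratios then decay exponentially, and $n_\mu\to1$. Convergence on the time scale $1/\sigma$ is uniform over bounded initial data in which $n_\mu$ leads by a fixed margin.

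To restore the remainders, choose the bounded region to contain these solutions and the initial data with room to spare. While a trajectory stays in it, (20) gives

$$
|\boldsymbol\eta(t)|\le|\boldsymbol\eta(0)|e^{-kLt/2}+\frac{M}{2L},\qquad
|\mathbf w(t)|\le|\mathbf w(0)|e^{-\alpha t}+O(\sigma).
$$

The constant $M$ can be chosen so that $|\boldsymbol\eta|$ is decreasing whenever $|\boldsymbol\eta|\ge M/L$. Over a time $T/\sigma$, with $T$ fixed, the remainders in the equations for the $n_\nu$ integrate to $O(\delta)$. By Gronwall's inequality, the $n_\nu$ remain within $O(\delta)$ of the solution of (22). In particular, for small $\delta$ the trajectory does not leave the region during this time.

Put $\mathbf Y=(n_\mu-1,\ \{z_\nu\}_{\nu\ne\mu})$. For any fixed $r>0$, taking $T$ large and then $\delta$ small brings the trajectory into the set

$$
\mathcal U=\{|\mathbf Y|\le r,\ \ |\mathbf w|\le1,\ \ |\boldsymbol\eta|\le M/L\}.
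$$

### 4.3 The retrieval state

Take $r<1/2$. In $\mathcal U$, the phase $\theta=-\arg z_\mu$ obeys $\dot\theta=\omega_\mu+\sigma f(\mathbf Y)+O(\sigma^2)+O(\boldsymbol\eta)$, where $f$ is a polynomial. We can therefore use $\theta$ as the independent variable. The equations become $2\pi$-periodic:

$$
\begin{aligned}
\omega_\mu\mathbf Y'&=(\Omega+\sigma\mathsf S)\mathbf Y+\sigma\mathbf G(\mathbf Y)+O(\sigma^2)+O(\boldsymbol\eta),\\
\omega_\mu\mathbf w'&=\mathsf B_0\mathbf w+O(\sigma)+O(\boldsymbol\eta),\\
\omega_\mu\boldsymbol\eta'&=L\,[\mathsf J_1+O(\sigma)+O(\boldsymbol\eta)]\,\boldsymbol\eta+O(1).
\end{aligned} \tag{23}
$$

The matrix $\Omega$ generates rotations of the $z_\nu$. By (21), the symmetric part of $\mathsf S$ is $-2$ on the first coordinate and $-1$ on the others. The fixed polynomial $\mathbf G$ has no constant or linear terms, so we can choose $r$ such that $\|\partial\mathbf G\|\le1/4$ for $|\mathbf Y|\le r$.

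In $\mathcal U$ we then have

$$
\omega_\mu|\mathbf Y|'\le-\tfrac34\sigma|\mathbf Y|+O(\sigma\delta).
$$

Together with the estimates for $\mathbf w$ and $\boldsymbol\eta$, this makes $\mathcal U$ forward invariant for small $\delta$. Infinitesimal perturbations of a trajectory in $\mathcal U$, marked by hats, satisfy

$$
\begin{aligned}
\omega_\mu|\hat{\mathbf Y}|'&\le-\tfrac12\sigma|\hat{\mathbf Y}|+O(\sigma\delta)|\hat{\mathbf w}|+O(1)|\hat{\boldsymbol\eta}|,\\
\omega_\mu|\hat{\mathbf w}|'&\le-\tfrac12\alpha|\hat{\mathbf w}|+O(\sigma)|\hat{\mathbf Y}|+O(1)|\hat{\boldsymbol\eta}|,\\
\omega_\mu|\hat{\boldsymbol\eta}|'&\le-\tfrac14kL|\hat{\boldsymbol\eta}|+O(1)\big(|\hat{\mathbf Y}|+|\hat{\mathbf w}|\big).
\end{aligned}
$$

In the last line we used $L|\boldsymbol\eta|\le M$.

Consider the norm $\max(|\hat{\mathbf Y}|,|\hat{\mathbf w}|,L|\hat{\boldsymbol\eta}|/M')$. For a sufficiently large constant $M'$, the third entry decays at a rate of order $L$ whenever it is the largest. When either of the other two is largest, $|\hat{\boldsymbol\eta}|$ is at most $M'/L\le M'\sigma\delta$ times the norm. For small $\delta$, the norm thus decays at a rate of at least $\sigma/(4\omega_\mu)$ in $\theta$.

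Since $\mathcal U$ is convex, the period map is a contraction of $\mathcal U$ into itself. Its fixed point is an exponentially stable cycle that attracts all of $\mathcal U$. On this cycle $|\mathbf Y|=O(\delta)$, $|\mathbf w|=O(\sigma)$ and $|\boldsymbol\eta|=O(1/L)$. We now return to $\mathbf v=\mathbf m+\mathsf H\mathbf u$ and to the original units.

**Result 4.** *Under the assumptions of this section, let $2P\le N$ and fix $\rho>0$. There are $\sigma_0$ and $L_0$ such that, for $0<\sigma\le\sigma_0$ and $L\ge L_0/\sigma$, the network (1), (2) has $P$ exponentially stable limit cycles. On the $\mu$th cycle,*

$$
\mathbf v(t)=\sqrt{\frac{\sigma}{3\alpha b}}\,\Big[\boldsymbol\xi^\mu e^{-i\theta(t)}+\text{c.c.}+O(\delta)\Big],\qquad \dot\theta=\omega_\mu+O(\sigma). \tag{24}
$$

*An initial state with $|\mathbf u|+|\mathbf v|\le\sqrt\sigma/\rho$ converges to this cycle whenever its score*

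$$
\frac{3\alpha b}{N^2\sigma}\,\big|\boldsymbol\zeta^{\mu\dagger}(\mathbf v-\mathsf H\mathbf u)\big|^2
$$

*is at least $\rho$ and exceeds the score of every other pattern by at least $\rho$.*

Apart from near-ties, the basins of the stored patterns therefore fill this ball of initial states. A brief input pulse applied at rest sets $\mathbf u$ equal to the cue and leaves $\mathbf v=0$. The network then retrieves the pattern whose least-squares coefficient in the cue, weighted by $|\alpha+s_\mu|$, has the largest modulus. The part of the cue orthogonal to the pattern subspace does not affect the scores.

## 5 Sign constraints on the synapses

The weights (4) have both signs, although they originate from excitatory cells. SLH observed that fast interneurons can supply the negative part, and a standard construction [20] shows that one is enough.

Add uniform backgrounds $\bar J$ and $\bar W$ that make every weight nonnegative. Then introduce a linear unit obeying

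$$
\tau_I\dot h=-h+\sum_jg_u(u_j),
$$

which inhibits each excitatory unit with strength $\bar J$ and each inhibitory unit with strength $\bar W$. At $\tau_I=0$ this reproduces (1) and (2) exactly. Exponentially stable equilibria and periodic orbits persist when an instantaneous variable is replaced by a sufficiently fast stable one [21]. The stable resting states and the cycles found above therefore survive for small $\tau_I$, and the responses at fixed frequency depend continuously on $\tau_I$. How small $\tau_I$ must be depends on $N$ and $L$.

## 6 Summary and discussion

### 6.1 Summary

The resonant memory of SLH extends from $P\ll N$ nearly orthogonal patterns to $\lfloor N/2\rfloor$ arbitrarily correlated ones, with the same architecture and the same local, one-shot rule. Only the kernels differ. The error in recall is of order $1/L$, uniformly in $N$ for well-conditioned patterns, and the capacity is optimal among rules that tolerate changes of overall gain. For random patterns, imprinting at several frequencies makes the excitatory output arbitrarily selective at every load below $1/2$. In the nonlinear network, the rule produces up to $N/2$ periodic attractors, using pairwise synapses and no error correction.

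### 6.2 Discussion

SLH concluded that, in most of their variants, potentiation should dominate at excitatory-to-excitatory synapses. That conclusion reflects the use of $\mathsf J$ to cancel the membrane damping, a cancellation that overlaps disturb. In the present regime depression dominates. The damping is set by the *ratio* of the two kernels, in which the overlaps and the learning rate both cancel. Equation (14) expresses this as a relation between two measurable plasticity windows.

The mechanism also has a signature during recall. In the regime of Result 1, the component $\Pi\mathbf u$ is of order $1/L$, so that $\mathsf J\mathbf u=\Pi(\beta\mathbf v-\mathbf I)+O(1/L)$. Recurrent input and local inhibition are tightly balanced. The stored pattern appears accurately in these currents and in the interneurons, while being weak in the excitatory potentials.

Several limitations should be stated. The patterns must have nontrivial phase structure, since a purely real pattern violates the independence assumption. Strong feedback will be sensitive to transmission delays and to independent errors in individual weights, and we have analyzed neither. Results 1 and 2 are uniform in $N$, but Result 4 concerns small oscillations, and its thresholds $\sigma_0$ and $L_0$ depend on $N$, the patterns and the spacing of the frequencies. Whether the capacity $N/2$ persists at a fixed, large oscillation amplitude as $N\to\infty$ remains open.
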